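\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vs}{\mathbf{s}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cH}{\mathcal{H}}
\def\bra#1{\langle #1|}
\def\ket#1{|#1\rangle}
\def\ave#1{\langle #1\rangle}

\begin{document}

\title{Range and speed of coherence control by inter-well tunneling in
two-species Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Control of the degree of coherence of a two-species Bose-Einstein condensate in a
double well is studied analytically, with the tunneling strength as the only
control. In the mean-field approximation we prove an alternative for all
interaction strengths and initial states: either the degree of coherence cannot
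change at all, or every value strictly between zero and one can be reached and
then held, using arbitrarily weak pulses. We derive a lower bound on the
preparation time and show that it is asymptotically attained for nearly equal
interaction strengths. For the exact many-body dynamics we find a necessary and
sufficient condition, the same for all $N\geq6$ atoms, under which mirror parity
is the only restriction on the states that can be prepared.
\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) in a double well is one of the simplest systems
in which tunneling competes with interaction. It displays Josephson oscillation
and self trapping~\cite{Milburn,Smerzi,Albiez}, and a second species adds
correlated tunneling and chaotic motion~\cite{Ng,Satija,Mondal}. Lu, Xu and
Li~\cite{LXL} observed that the degree of coherence $\eta$ of such a mixture
varies in time already at the mean-field level, with no environment. On the basis
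of numerical solutions for several parameters and initial states, they proposed
to prepare a desired $\eta$ by a truncated Rosen-Zener pulse of the tunneling
strength, followed by a suitable waiting time. Their work leaves open which
values of $\eta$ can actually be reached, whether a value can be held, how long
the preparation must take, and what remains true for a finite number of atoms.

Several neighboring problems have been solved. Childs and Young~\cite{CY} found
the fastest way to change the overlap of two states that obey the same two-mode
Gross-Pitaevskii equation (see also Ref.~\cite{Geller}). In the present language
this is the case of equal intraspecies interactions and no interspecies
interaction. For one species, optimal control by tunneling was studied in
Ref.~\cite{Lapert}, and many-body controllability with an additional energy bias
in Ref.~\cite{GZL}. The Lie algebra generated by the tunneling and interaction
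terms of a single collective spin was determined recently in work on variational
quantum algorithms~\cite{Allcock}. For coupled spin ensembles, Albertini and
D'Alessandro~\cite{AD} proved controllability with at least two field directions
and unequal couplings to the field, which allow each ensemble to be rotated
separately. Tunneling supplies one direction and acts identically on both
species, so these results do not answer the questions above.

In this paper we answer them for the model of Ref.~\cite{LXL}. The next section
defines the model and states the two facts of control theory that we use. In
Sec.~\ref{sec:rate} we derive a speed limit for $\eta$ and identify states for
which $\eta$ is frozen. In Sec.~\ref{sec:reach} we prove that from every other
state any $0<\eta<1$ can be reached and held. In Sec.~\ref{sec:time} we show when
the speed limit is attained. In Sec.~\ref{sec:exact} we drop the mean-field
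approximation and obtain the exact condition for many-body controllability. A
summary is given in Sec.~\ref{sec:sum}.

\section{Model and degree of coherence}\label{sec:model}

Each of the species $a$ and $b$ has $n=N/2$ atoms, and the Hamiltonian
is~\cite{LXL}
\begin{eqnarray}\label{eq:H}
\hat H&=&-J(t)\,(\hat a_1^\dagger\hat a_2+\hat b_1^\dagger\hat b_2+\textrm{H.c.})
\nonumber\\
&&+\frac1{2N}\sum_{i=1}^2\bigl(U_a\hat n_{ai}^2+U_b\hat n_{bi}^2
+2U_{ab}\hat n_{ai}\hat n_{bi}\bigr),
\end{eqnarray}
where $i$ labels the wells, $\hbar=1$, and $U_a,U_b,U_{ab}$ are arbitrary real
constants. Define a spin $\hat{\mathbf A}$ of length $j=n/2$ by
$\hat A_+=\hat a_1^\dagger\hat a_2$ and $\hat A_z=(\hat n_{a1}-\hat n_{a2})/2$,
define $\hat{\mathbf B}$ likewise, and put
$\hat{\mathbf S}=\hat{\mathbf A}+\hat{\mathbf B}$. Dropping a constant, we have
\begin{eqnarray}\label{eq:Hspin}
\hat H&=&-2J\hat S_x+\hat Q/N,\nonumber\\
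\hat Q&=&U_a\hat A_z^2+2U_{ab}\hat A_z\hat B_z+U_b\hat B_z^2 .
\end{eqnarray}
The single-particle density matrix, traced over the species, is
$\hat\rho^r=(1+\ave{\hat{\mathbf S}}\cdot\bm\sigma/n)/2$. With the normalization
of Ref.~\cite{LH}, the degree of coherence is
\begin{equation}\label{eq:eta}
\eta=2\,\textrm{Tr}(\hat\rho^r)^2-1=|\ave{\hat{\mathbf S}}|^2/n^2 .
\end{equation}

In the mean-field approximation a state is a pair of unit vectors
$\va=\ave{\hat{\mathbf A}}/j=(x_a,y_a,z_a)$ and $\vb=\ave{\hat{\mathbf B}}/j$.
They obey
\begin{eqnarray}\label{eq:mf}
\dot\va&=&(-2J\ve_x+\omega_a\ve_z)\times\va,\nonumber\\
\dot\vb&=&(-2J\ve_x+\omega_b\ve_z)\times\vb,
\end{eqnarray}
with $\omega_a=(U_az_a+U_{ab}z_b)/2$ and $\omega_b=(U_{ab}z_a+U_bz_b)/2$, and
\begin{equation}
\eta=|\va+\vb|^2/4=(1+\va\cdot\vb)/2 .
\end{equation}
We write $\va_\perp=(y_a,z_a)$ for the part of a vector normal to the tunneling
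axis, and $\bar\vb=(x_b,-y_b,-z_b)$. The replacement $\vb\to\bar\vb$ turns
Eq.~(\ref{eq:mf}) into the same equation with $U_{ab}\to-U_{ab}$.

Fix any $J_0>0$, however small. By a \emph{pulse train} we mean a finite sequence
of time intervals on which $J$ equals $J_0$ or $0$, with $J=0$ afterwards. All
our equations of motion have the form $\dot p=F(p)-2JG(p)$, where $F$ and $G$ are
complete analytic vector fields. Here $F$ generates the free ($J=0$) evolution
and $G$ generates rotations about $\ve_x$. Consider the space spanned at $p$ by
$F$, $G$ and their iterated Lie brackets, and call its dimension the \emph{rank}
at $p$. We use two standard theorems.

(C1) The flow of any linear combination of $F$ and $G$ maps these spaces onto one
another~\cite{Nagano,AS}. Hence the rank is constant along such flows, and the
space at $p$ contains the value at $p$ of either field transported by the flow of
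the other.

(C2) Suppose that on a connected invariant manifold the rank equals the dimension
everywhere, and that $F$ and $G$ preserve a smooth volume of finite total mass.
Then a pulse train steers any point of the manifold exactly to any
other~\cite{Lobry,AS}. (Poincar\'e recurrence makes up for the lack of backward
evolution.)

\section{Rate of change of the degree of coherence}\label{sec:rate}

We first show that the rate of change of $\eta$ involves only two combinations of
the interaction strengths,
\begin{equation}
\Delta_0=U_a+U_b-2U_{ab},\qquad \Delta_1=U_a-U_b .
\end{equation}
Let $\vd=[\Delta_1(\va+\vb)+\Delta_0(\va-\vb)]/4$. Then
$\omega_a-\omega_b=d_z$, and Eq.~(\ref{eq:mf}) gives
\begin{equation}\label{eq:rate}
\dot\eta=\tfrac12\,d_z\,(\va\times\vb)_z .
\end{equation}
This equation is unchanged if an energy bias common to both species is added. The
vectors $\vd$ and $\va\times\vb$ are orthogonal, with
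$4|\vd|^2=\Delta_1^2\eta+\Delta_0^2(1-\eta)$ and
$|\va\times\vb|^2=4\eta(1-\eta)$. The product of the $z$ components of two
orthonormal vectors is at most $1/2$ in modulus. Therefore
$|\dot\eta|\leq v(\eta)$, where
\begin{equation}\label{eq:v}
v(\eta)=\tfrac14\sqrt{\eta(1-\eta)\,[\Delta_1^2\eta+\Delta_0^2(1-\eta)]}\,,
\end{equation}
and $\dot\eta=\pm v$ when $\ve_z$ bisects the angle between $\vd$ and
$\pm\va\times\vb$. For every $J(t)$, the time needed to go from $\eta_i$ to
$\eta_f$ is thus at least
\begin{equation}\label{eq:T}
T_*=\Bigl|\int_{\eta_i}^{\eta_f}\frac{d\eta}{v(\eta)}\Bigr| .
\end{equation}
The idea of optimizing the orientation of the pair at fixed overlap is due to
Childs and Young~\cite{CY}, and Eq.~(\ref{eq:v}) reduces to their rate for
$U_a=U_b$, $U_{ab}=0$.

For a passage from $\eta=0$ to $\eta=1$, the substitution $\eta=\cos^2\varphi$
and Gauss's formula for the complete elliptic integral give
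\begin{equation}\label{eq:agm}
T_*=\frac{4\pi}{\textrm{AGM}(|\Delta_0|,|\Delta_1|)},
\end{equation}
where AGM is the arithmetic-geometric mean. For $U_b=2U_a/3$ and $U_{ab}=U_a/3$,
as in Ref.~\cite{LXL}, this is about $20.2/U_a$.

There are two kinds of initial state for which $\eta$ is constant whatever $J(t)$
is. The first is $\vd=0$, that is,
\begin{equation}\label{eq:fr1}
\Delta_1^2\eta+\Delta_0^2(1-\eta)=0 .
\end{equation}
Indeed, if both vectors are rotated with the angular velocity of $\va$, then
$\vd$ stays zero and $\omega_a=\omega_b$, so this rigid motion is the solution.
The second is
\begin{equation}\label{eq:fr2}
U_a\va_\perp+U_{ab}\vb_\perp=U_{ab}\va_\perp+U_b\vb_\perp=0 ,
\end{equation}
for which the solution is a rigid rotation about $\ve_x$ with
$\omega_a=\omega_b=0$. We call these states \emph{frozen}. The cases of constant
$\eta$ noticed in Ref.~\cite{LXL} are instances of Eq.~(\ref{eq:fr1}).

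For $J=0$ the components $z_a$ and $z_b$ are constant, and
\begin{equation}\label{eq:free}
2\eta=1+z_az_b+\sqrt{(1-z_a^2)(1-z_b^2)}\,\cos(d_zt+\phi)
\end{equation}
with a constant $\phi$. This is the oscillation used in Ref.~\cite{LXL}. By
itself it never covers $[0,1]$, since that would require $z_a=z_b=0$ and hence
$d_z=0$. However, Eq.~(\ref{eq:free}) shows how to hold a value of $\eta$. A
rotation of the pair about $\ve_x$ preserves $\eta$ and can always make $d_z=0$,
after which $\eta$ stays constant at $J=0$.

\section{Reaching and holding a degree of coherence}\label{sec:reach}

In this section we prove the following statement for Eq.~(\ref{eq:mf}).

\emph{If the initial state is not frozen, then for every $0<\eta_f<1$ there is a
pulse train after which $\eta=\eta_f$ at all times. If moreover}
\begin{equation}\label{eq:generic}
U_{ab}\Delta_0\Delta_1(U_a+U_b+2U_{ab})(U_aU_b-U_{ab}^2)\neq0,
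\end{equation}
\emph{then the only frozen states are the four states $(\pm\ve_x,\pm\ve_x)$, any
two other states are joined by a pulse train, and $\eta_f=0$ and $1$ can be
reached and held as well.}

We shall determine the reachable set in every case. Each of these sets will be
invariant under rotations about $\ve_x$. By the remark after
Eq.~(\ref{eq:free}), it is then enough to find in it one state with
$\eta=\eta_f$.

We need an auxiliary system, which we call a \emph{top}. It is a rigid body with
orientation $R\in SO(3)$ that carries a vector $\vs=R\vs_0$ and turns with
angular velocity $-2J\ve_x+gs_z\ve_z$, where $g\neq0$. Any two orientations with
$\vs_\perp\neq0$ are joined by a pulse train. To see this, note that they form
$SO(3)$ with two circles removed, which is connected. This set is invariant
because $\vs$ is at rest when $\vs_\perp=0$. Both fields preserve the Haar
measure, since $s_z$ is constant under rotations about $\ve_z$. Transporting $F$
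by the flow of $G$ gives the angular velocities
$g(\mathbf u\cdot\vs)\mathbf u$ for all unit vectors $\mathbf u\perp\ve_x$.
Together with $\ve_x$ they span three dimensions, so (C2) applies.

\emph{Nondegenerate parameters.} Assume first that none of the linear forms
$\omega_a$, $\omega_b$, $\omega_a\pm\omega_b$ in $(z_a,z_b)$ vanishes
identically. Let $E$ be the union of the following sets of states:

(i) the solutions of Eq.~(\ref{eq:fr2});

(ii) $\{\vb=\va\}$ and $\{\bar\vb=\va\}$, if $U_a=U_b$;

(iii) $\{\vb=-\va\}$, if $U_a+U_b=2U_{ab}$;

(iv) $\{\bar\vb=-\va\}$, if $U_a+U_b=-2U_{ab}$;

(v) $\{\va_\perp=0\}$ and $\{\vb_\perp=0\}$, if $U_{ab}=0$.

\noindent Each is invariant. For (i)--(iv) this follows from Sec.~\ref{sec:rate}
and the symmetry $\vb\to\bar\vb$, and for (v) it is immediate. The sets (ii) are
familiar from the symmetric junction~\cite{Satija,Mondal}. We claim that the rank
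is four at every state outside $E$.

On $S^2\times S^2$ both $F$ and $G$ are Hamiltonian fields, and the Hamiltonian
of $G$ is $x_a+x_b$. Transported by the free flow, it becomes
\begin{equation}
X_t=\textrm{Re}\,(a_+e^{i\omega_at}+b_+e^{i\omega_bt}),
\end{equation}
where $a_+=x_a+iy_a$ and $b_+=x_b+iy_b$. By (C1), the rank is four if no nonzero
variation $(\delta\va,\delta\vb)$ of the state gives $\delta X_t=0$ for all $t$.
Now
\begin{eqnarray}
\delta X_t&=&\textrm{Re}\,\bigl[(\delta a_++ita_+\delta\omega_a)e^{i\omega_at}
\nonumber\\
&&\qquad+(\delta b_++itb_+\delta\omega_b)e^{i\omega_bt}\bigr].
\end{eqnarray}
If the four numbers $\pm\omega_a,\pm\omega_b$ are distinct, the exponentials and
their products with $t$ are linearly independent, so $\delta X_t\equiv0$ forces
$\delta a_+=\delta b_+=0$. If also $z_az_b\neq0$, the constraints
$\va\cdot\delta\va=\vb\cdot\delta\vb=0$ force $\delta z_a=\delta z_b=0$. Hence
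the rank is four wherever
\begin{equation}\label{eq:prod}
z_az_b\,\omega_a\omega_b(\omega_a-\omega_b)(\omega_a+\omega_b)\neq0 .
\end{equation}

Take a state of rank less than four. Rotate it about $\ve_x$ by an angle
$\alpha$, evolve it freely for a time $t$, and rotate it again by $\beta$. By
(C1), the product (\ref{eq:prod}) vanishes for all $(\alpha,t,\beta)$. By
analyticity one factor vanishes identically. This factor has the form
$\lambda z_a+\mu z_b$ with $(\lambda,\mu)\neq(0,0)$. Varying $\beta$, we obtain
\begin{equation}\label{eq:lin}
\lambda\va_\perp(t)+\mu\vb_\perp(t)=0
\end{equation}
for all $\alpha$ and $t$. At $t=0$ write $\va_\perp=\mu\mathbf w$ and
$\vb_\perp=-\lambda\mathbf w$. If $\mathbf w=0$, the state is in (i). Otherwise
choose $\alpha$ so that $w_yw_z\neq0$. Since $E$ is invariant, it suffices to
show that this rotated state is in $E$. Under free evolution
$y_a(t)=y_a\cos\omega_at+x_a\sin\omega_at$, and similarly for $b$. The parts of
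the $y$ component of Eq.~(\ref{eq:lin}) that are even and odd in $t$ therefore
give
\begin{eqnarray}
\lambda\mu\,(\cos\omega_at-\cos\omega_bt)&=&0,\label{eq:even}\\
\lambda x_a\sin\omega_at+\mu x_b\sin\omega_bt&=&0.\label{eq:odd}
\end{eqnarray}

If $\mu=0$, then $\va=\pm\ve_x$ and $z_b\neq0$. Equation~(\ref{eq:odd}) gives
$\omega_a=0$, so $U_{ab}=0$ and the state is in (v). The case $\lambda=0$ is the
same. If $\lambda\mu\neq0$, Eq.~(\ref{eq:even}) gives $\omega_b=\tau\omega_a$
with $\tau=\pm1$. When both frequencies vanish, the state is in (i), because
$w_z\neq0$. When they do not, Eq.~(\ref{eq:odd}) gives
$\lambda x_a=-\tau\mu x_b$. Combined with Eq.~(\ref{eq:lin}) and $|\va|=|\vb|$,
this shows that $\kappa=-\lambda/\mu=\pm1$. Thus $\vb_\perp=\kappa\va_\perp$ and
$x_b=\tau\kappa x_a$, and $\omega_b=\tau\omega_a$ reads
\begin{equation}
U_{ab}+\kappa U_b=\tau(U_a+\kappa U_{ab}).
\end{equation}
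The choices $(\tau,\kappa)=(1,1)$ and $(-1,-1)$ give (ii), the choice $(1,-1)$
gives (iii), and $(-1,1)$ gives (iv). This proves the claim.

The set $E$ is a finite union of algebraic sets of dimension at most two, so its
complement in $S^2\times S^2$ is connected. By Liouville's theorem and (C2), any
two states outside $E$ are joined by a pulse train. For $0<\eta_f<1$ the level
set $\eta=\eta_f$ has dimension three and so is not contained in $E$. Under the
condition (\ref{eq:generic}) the parameters are nondegenerate, $\vd$ never
vanishes, and $E$ consists of the four states $(\pm\ve_x,\pm\ve_x)$. This proves
the second part of the statement.

The states of $E$ that are not frozen lie on $\bar\vb=\pm\va$ or in (v). On
$\bar\vb=\pm\va$, the vector $\va$ moves as the vector $\vs$ of a top with
$g=(U_a\mp U_{ab})/2$, and $\eta$ equals $x_a^2$ or $1-x_a^2$, respectively. In
(v), with $\va=\pm\ve_x$ say, $\vb$ moves in this way with $g=U_b/2$, and
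$\eta=(1\pm x_b)/2$. In each case $g\neq0$ by nondegeneracy, and the moving
vector is off the $x$ axis because the state is not frozen. It can therefore be
steered to any direction off that axis, which gives every $0<\eta<1$.

\emph{Degenerate parameters.} Up to exchange of the species, three cases remain.
If $U_a=U_b=U_{ab}$, every state is frozen.

If $U_a=U_b=-U_{ab}\neq0$, the pair $(\va,\bar\vb)$ is a top with
$\vs=\va+\bar\vb$ and $g=U_a/2$, and Eq.~(\ref{eq:fr2}) reads $\vs_\perp=0$. The
vector $\mathbf r=\va-\bar\vb$ is orthogonal to $\vs$, and
$4\eta=s_x^2+|\mathbf r_\perp|^2$. Thus $\eta=0$ when $\vs$ is normal to $\ve_x$
and $\mathbf r$ is along it, while $\eta\to1$ as $\vs$ approaches the $x$ axis.
The connected set of reachable orientations gives all values in between.

If $U_a=U_{ab}=0$ and $U_b\neq0$, Eq.~(\ref{eq:fr2}) reads $\vb_\perp=0$. The
vector $\va$ only turns about $\ve_x$, by an angle $\vartheta$, and we apply (C2)
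to the pairs $(\vartheta,\vb)$ with $\vb_\perp\neq0$. The transported fields
$(\mathbf u\cdot\vb)\,\mathbf u\times\vb$ leave $\vartheta$ fixed and span the
tangent plane at $\vb$ if $x_b\neq0$. Together with $G$ they give rank three
there. Since $\vb$ moves as the vector of a top, it can always be steered to
$x_b\neq0$, so the rank is three everywhere by (C1). Hence $\vartheta$ and $\vb$
can be prescribed independently, which gives every $0<\eta<1$. The proof is
complete.

\section{Shortest preparation time}\label{sec:time}

The bound (\ref{eq:T}) assumes that the pair always has the best orientation,
whereas tunneling rotates it about one axis only. We now show that the
interspecies interaction supplies the missing rotations when the three
interaction strengths are close to one another. This is the situation for
hyperfine mixtures of $^{87}$Rb~\cite{Hall}.

\emph{Fix $U_{ab}\neq0$, $J_0>0$, an initial state with $0<\eta_i<1$ and
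$(\va+\vb)_\perp\neq0$, and a different target $0<\eta_f<1$. Let
$(\Delta_0,\Delta_1)$ be $\epsilon$ times a fixed nonzero pair, and let
$T_{\min}$ be the infimum of the times at which pulse trains reach $\eta_f$.
Then}
\begin{equation}\label{eq:sharp}
\lim_{\epsilon\to0^+}T_{\min}/T_*=1 .
\end{equation}

We alternate quick reorientations with long periods of free evolution, a
separation familiar from time-optimal spin control~\cite{KBG}. Take
$\eta_f>\eta_i$; the other case follows by reversing the sign of $\dot\eta$. Put
$\vs=\va+\vb$. As functions of the state, $\dot\eta/\epsilon$ and $v/\epsilon$ do
not depend on $\epsilon$, and $v/\epsilon$ is smooth and positive near
$[\eta_i,\eta_f]$. During free evolution $s_z$ is constant, and
Eq.~(\ref{eq:free}) gives $|\ddot\eta|\leq C\epsilon^2$ with a constant $C$.

Fix a small $\delta>0$ and divide $[\eta_i,\eta_f]$ into steps
$[\eta_k,\eta_{k+1}]$ of equal length $\ell$. Choose a state $p_k$ with
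$\eta=\eta_k$, $s_z\neq0$ and $\dot\eta>(1-\delta)v$, by slightly rotating the
optimal state of Sec.~\ref{sec:rate} if necessary. Choose a neighborhood $V_k$ of
$p_k$ on which the last inequality persists, $|\eta-\eta_k|<\delta\ell$, and
$|s_z|\geq c$. Here $c>0$ is taken smaller than the initial $|\vs_\perp|$. Over a
time $O(\ell/\epsilon)$ of free evolution, both $\dot\eta$ and $v$ change by
$O(\epsilon\ell)$. So for small $\ell$, chosen independently of $\epsilon$, free
evolution from $V_k$ keeps $\dot\eta\geq(1-2\delta)v$ until $\eta=\eta_{k+1}$.
These waiting times add up to at most $[1+O(\delta)]T_*$.

Before step $k$ the state lies in the compact set defined by $\eta=\eta_k$ and
$|\vs_\perp|\geq c$, and it must be moved into $V_k$. At $\epsilon=0$ the pair is
a top with $g=U_{ab}/2$. Since pairs with equal $\eta$ differ by a rotation, a
pulse train steers any point of the compact set to $p_k$. By continuous
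dependence on the initial state and on $\epsilon$, the same train steers nearby
points into $V_k$ for small $\epsilon$. By compactness, finitely many trains
serve the whole set. The total time spent on reorientation therefore stays
bounded as $\epsilon\to0$, while $T_*\propto1/\epsilon$. As $\delta$ is arbitrary
and $T_{\min}\geq T_*$, Eq.~(\ref{eq:sharp}) follows.

If arbitrarily strong pulses of both tunneling and bias are allowed, each
reorientation can be made arbitrarily short. The same construction then shows
that $T_*$ is the exact infimum of the preparation time for all
$(\Delta_0,\Delta_1)\neq(0,0)$ and $\eta_i,\eta_f\in(0,1)$.

\section{Control beyond the mean-field approximation}\label{sec:exact}

A long pulse train may leave the range of validity of Eq.~(\ref{eq:mf}), so we
return to the Hamiltonian (\ref{eq:Hspin}). The Fock states $\ket{m,m'}$, with
$\hat A_z=m$ and $\hat B_z=m'$, are eigenstates of $\hat Q$ with eigenvalues
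\begin{equation}
q(m,m')=U_am^2+2U_{ab}mm'+U_bm'^2 .
\end{equation}
The exchange of the wells, $\hat P\ket{m,m'}=\ket{-m,-m'}$, commutes with
$\hat H$, so $\ave{\hat P}$ is conserved. We denote its eigenspaces by $\cH_\pm$,
the projectors onto them by $\Pi_\pm$, and the exchange of the wells for species
$b$ alone by $\hat P_b$. We prove the following.

\emph{Let $N=2n\geq6$. Every two many-body states with equal $\ave{\hat P}$ are
joined by a pulse train if and only if}
\begin{equation}\label{eq:crit}
U_{ab}\,(U_a^2-U_b^2)\,\bigl[(U_a+U_b)^2-4U_{ab}^2\bigr]\neq0 .
\end{equation}

\emph{Sufficiency.} Let $\fg$ be the complex Lie algebra generated by $\hat S_x$
and $\hat Q$, and let $\fg_\pm$ be its restrictions to $\cH_\pm$. They are closed
under Hermitian conjugation. For a subspace $W$, let $\fsl(W)$ denote the
traceless operators on $W$, extended by zero. Our aim is to show that
$\fg\supset\fsl(\cH_+)\oplus\fsl(\cH_-)$.

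We use the standard separation of transition frequencies~\cite{Altafini}. If a
Lie algebra contains $Y$ and a Hermitian $K$, it contains the component of $Y$ in
each eigenspace of $[K,\cdot\,]$, because the projector onto that eigenspace is a
polynomial in $[K,\cdot\,]$. We call the eigenvalues $K$-frequencies. By
exchanging the species, replacing $\hat Q$ by $-\hat Q$, and conjugating with
$\hat P_b$ as needed, we may assume
\begin{equation}\label{eq:wlog}
U_a>|U_b|,\qquad U_{ab}>0 .
\end{equation}
These operations preserve Eq.~(\ref{eq:crit}), so $\Delta_0\Delta_1\neq0$.

First we isolate three states in each sector. The $\hat Q$-frequencies of
$\hat S_x$ are $\pm[U_a(2m-1)+2U_{ab}m']$ for the transitions
$m\leftrightarrow m-1$, and $\pm[U_b(2m'-1)+2U_{ab}m]$ for
$m'\leftrightarrow m'-1$. By Eq.~(\ref{eq:wlog}) the largest is
$U_a(n-1)+U_{ab}n$, and it belongs only to $\ket{j,j}\bra{j-1,j}$ and its mirror
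image. Fix one sector, and let $\ket{e_1},\dots,\ket{e_5}$ be the normalized
projections onto it of
\[
\ket{j,j},\ \ket{j-1,j},\ \ket{j,j-1},\ \ket{j-1,j-1},\ \ket{j-2,j}.
\]
They are orthonormal, since $m+m'>0$ for all five when $n\geq3$. We have found
that $\fg_\pm$ contains $\ket{e_1}\bra{e_2}$, and hence also
$K=\ket{e_1}\bra{e_1}-\ket{e_2}\bra{e_2}$. The component of $\hat S_x$ with
$K$-frequency one is
\begin{equation}\label{eq:three}
c_3\ket{e_1}\bra{e_3}+c_4\ket{e_4}\bra{e_2}+c_5\ket{e_5}\bra{e_2},
\end{equation}
with nonzero coefficients. Its three terms have the $\hat Q$-frequencies
\begin{eqnarray}
\nu_3&=&U_b(n-1)+U_{ab}n,\nonumber\\
\nu_4&=&-U_b(n-1)-U_{ab}(n-2),\nonumber\\
\nu_5&=&-U_a(n-3)-U_{ab}n .
\end{eqnarray}
They are not all equal, because $\nu_3+\nu_4=2U_{ab}>0$ and $\nu_5<0$. So one of
them differs from the other two, and the corresponding term of
Eq.~(\ref{eq:three}) lies in $\fg_\pm$. Together with $\ket{e_1}\bra{e_2}$ and
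the conjugate operators, it generates $\fsl$ of a three-dimensional subspace
containing $\ket{e_1}$.

Second, let $W\subset\cH_\pm$ be a subspace of largest dimension that contains
$\ket{e_1}$ and satisfies $\fsl(W)\subset\fg_\pm$. We show that $W$ is invariant
under $\hat S_x$ and $\hat Q$. Under commutation with $\fsl(W)$, the maps
$W\to W^\perp$ form copies of the dual representation $W^*$. The maps
$W^\perp\to W$ form copies of $W$, and the diagonal blocks form adjoint and
trivial representations. These four are inequivalent because $\dim W\geq3$.
Consequently the block $Y:W\to W^\perp$ of either generator lies in $\fg_\pm$.
For $Z\in\fsl(W)$ we have $[Y,Z]=YZ$, and products of such $Z$ span all operators
on $W$. Thus $\fg_\pm$ contains every map from $W$ to the range $YW$. With their
conjugates and $\fsl(W)$, these maps generate $\fsl(W\oplus YW)$. The choice of
$W$ then forces $Y=0$.

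Third, we show that $W=\cH_\pm$. Let $L_k$ be the span of the Fock states with
$m+m'=k$. The spaces $\Pi_\pm L_k$ with $0\leq k\leq n$ span $\cH_\pm$, and
$\Pi_\pm L_n\subset W$. Let $0\leq k<n$ and assume $\Pi_\pm L_l\subset W$ for all
$l>k$. The subspace
\[
L'=\{\psi\in L_k:\ \Pi_\pm\psi\in W\}
\]
is invariant under $\hat Q$. It contains $\hat S_-L_{k+1}$, since
$\hat S_-=2\hat S_x-\hat S_+$. The orthogonal complement of $\hat S_-L_{k+1}$ in
$L_k$ consists of the solutions of $\hat S_+\ket{h}=0$. This equation is a
two-term recursion with nonzero coefficients, so it has one solution $\ket{h_k}$
up to a factor, and every Fock state of $L_k$ occurs in it. If $L'\neq L_k$, then
$\ket{h_k}$ spans the complement of $L'$ and is an eigenvector of $\hat Q$, so
that $q$ is constant on $L_k$. But
\begin{equation}
q(\tfrac k2+r,\tfrac k2-r)=\Delta_0r^2+\Delta_1kr+q(\tfrac k2,\tfrac k2),
\end{equation}
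where $r$ runs in unit steps from $-(n-k)/2$ to $(n-k)/2$. For $k>0$ the two end
values differ because $\Delta_1\neq0$. For $k=0$ the values are not all equal
because $\Delta_0\neq0$ and $n\geq2$. Hence $L'=L_k$, and by induction
$\fg_\pm\supset\fsl(\cH_\pm)$.

Finally we separate the two sectors. The number of atoms in the antisymmetric
orbital is $n-\hat S_x$, so $\hat P=(-1)^{n-\hat S_x}$. The extreme eigenvalues
$\pm n$ of $\hat S_x$ therefore occur in $\cH_+$ only. Take an element of $\fg$
that acts on $\cH_+$ as $\ket{S_x=n}\bra{S_x=-n}$. Its component with
$\hat S_x$-frequency $2n$ acts in the same way on $\cH_+$ and vanishes on
$\cH_-$. Thus $\fg\cap\fsl(\cH_+)$ is a nonzero ideal of the simple algebra
$\fsl(\cH_+)$, and so is all of it. The algebra $[\fg,\fg]$ is traceless in each
sector and restricts onto $\fsl(\cH_-)$. Subtracting the $\cH_+$ blocks, we
obtain $\fsl(\cH_-)\subset\fg$ as well.

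The real Lie algebra generated by $i\hat S_x$ and $i\hat Q$ is the anti-Hermitian
part of $\fg$, so it contains $\mathfrak{su}(\cH_+)\oplus\mathfrak{su}(\cH_-)$.
The normalized states with given $\ave{\hat P}$ form a product of two spheres, or
one sphere if $\ave{\hat P}=\pm1$. On this connected manifold the rank is
therefore full, and unitary evolution preserves the volume. By (C2), the
condition (\ref{eq:crit}) is sufficient.

\emph{Necessity.} If $U_{ab}=0$, then $\hat P_b$ is conserved, and if $U_a=U_b$,
the exchange of the species is conserved. Each of these operators takes both
values $\pm1$ on $\cH_+$. If $U_a+U_b=2U_{ab}$, the singlet $\ket{h_0}$ is
annihilated by $\hat S_x$ and $\hat Q$, so it cannot be moved. If
$U_a+U_b=-2U_{ab}$, the same holds for $\hat P_b\ket{h_0}$.

If $U_a=-U_b$, define the real orthogonal matrix
\begin{equation}
\Theta\ket{m,m'}=(-1)^{m-m'}\ket{m',-m}.
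\end{equation}
It anticommutes with the real symmetric matrices $\hat S_x$ and $\hat Q$. Hence
$|\psi^{\rm T}\Theta\psi|$ is conserved, where $\psi$ is the column of Fock
amplitudes. Since $\Theta^2=(-1)^n\hat P$, the matrix $\Theta$ acts as a real
symmetric involution on the sector $\hat P=(-1)^n$. There the conserved quantity
equals one on a real eigenvector of $\Theta$. It vanishes on some other state of
the sector, because a complex quadratic form in two or more variables has a
nontrivial zero. These two states cannot be joined, and the proof is complete.

\emph{Consequences for the degree of coherence.} Assume Eq.~(\ref{eq:crit}). The
reachable states form a compact connected set, so the reachable values of $\eta$
form a closed interval. It contains zero, because
$(\ket{j,j}+e^{i\phi}\ket{-j,-j})/\sqrt2$ has $\eta=0$ and
$\ave{\hat P}=\cos\phi$. By Eq.~(\ref{eq:eta}), $\eta=1$ means that all atoms
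occupy one orbital. If its Bloch vector is $\mathbf r$, then
$\ave{\hat P}=r_x^N$, which ranges over $[0,1]$ since $N$ is even. Thus
\emph{every $\eta\in[0,1]$ can be reached exactly if and only if
$\ave{\hat P}\geq0$}. For $\ave{\hat P}<0$ one still reaches every
$\eta\leq(1-2/N)^2$, because superpositions of $\ket{S_x=n}$ and a state with
$S_x=n-1$ have $\ave{\hat S_x}\geq n-1$ and arbitrary $\ave{\hat P}$.

Both sets of parameters with $U_a\neq U_b$ in Ref.~\cite{LXL}, namely
$U_a:U_b:U_{ab}=3:2:1$ and $3:2:6$, satisfy Eqs.~(\ref{eq:generic}) and
(\ref{eq:crit}). In each initial state used there, one species lies entirely in
one well, so $\ave{\hat P}=0$. One can then reach
$\cos\chi\ket{j,j}+i\sin\chi\ket{-j,-j}$, which has $\eta=\cos^22\chi$ and is
stationary at $J=0$. Every degree of coherence can therefore be prepared and held
at finite $N$. If macroscopic superpositions are to be avoided, the stationary
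Fock states other than $\ket{0,0}$ provide the values $\eta=(m+m')^2/n^2$.

\section{Summary}\label{sec:sum}

We have determined how far the inter-well tunneling strength alone controls the
degree of coherence of a two-species BEC with equal populations. In the
mean-field approximation, $\eta$ is frozen exactly when Eq.~(\ref{eq:fr1}) or
Eq.~(\ref{eq:fr2}) holds. From every other state, any value strictly between zero
and one can be reached and held with pulses of arbitrarily small height. The
preparation takes at least the time (\ref{eq:T}), and tunneling alone attains
this time to leading order when the interaction strengths are nearly equal. For
the exact dynamics of $N\geq6$ atoms, Eq.~(\ref{eq:crit}) is necessary and
sufficient for all states with the same mean parity to be reachable from one
another.

The controllability proofs establish that the pulse trains exist but do not give
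their switching times, and the results on the preparation time concern the
mean-field dynamics. We have not determined the shortest time at finite $N$, or
with tunneling alone for strongly unequal interactions, nor the many-body
reachable sets when Eq.~(\ref{eq:crit}) fails.

\end{document}
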